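\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}

\title[Mixing and non-uniqueness for the stochastic MHD equations]{Exponential mixing and non-uniqueness of invariant measures for the classical and fractional MHD equations with degenerate stochastic forcing}
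\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-dimensional MHD equations with dissipation $\nu(-\Delta)^\alpha$, $\kappa(-\Delta)^\beta$ and white noise on finitely many magnetic modes. Exponential mixing was known for $\alpha,\beta>1$. We prove it for $\alpha\ge1$, $1/\alpha+1/\beta\le2$, which includes the classical case $\alpha=\beta=1$. It holds for every set of forced modes, on the invariant subspace that they generate. This subspace is the whole phase space exactly when the sums and differences of the forced wave vectors generate $\Z^2$. We also show that this condition cannot be dropped: strong forcing on a single Fourier shell can produce a second invariant measure for the untruncated equations.
\end{abstract}

\maketitle

\section{Introduction}

The magnetohydrodynamic (MHD) equations couple the velocity $u$ of a conducting fluid to a magnetic field $b$. For the deterministic theory we refer to \cite{ST}, and for fractional dissipation to \cite{JZ,TYZ}. When sufficiently non-degenerate noise acts on both fields, ergodicity in two dimensions is due to Barbu and Da Prato \cite{BDP}.

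Here the noise acts on a few modes of $b$ only. On $\T^2=\R^2/(2\pi\Z)^2$ we consider
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\dif u+[u\cdot\nabla u+\nu(-\Delta)^\alpha u]\,\dif t=[-\nabla\mathsf p+b\cdot\nabla b]\,\dif t,\\
&\dif b+[u\cdot\nabla b+\kappa(-\Delta)^\beta b]\,\dif t=b\cdot\nabla u\,\dif t+\sum_{k\in Z_0}\sum_{m=0,1}q_k^me_k^m\,\dif W^{k,m},\\
&\nabla\cdot u=\nabla\cdot b=0,
\end{aligned}\right.
\end{equation}
where $\nu,\kappa>0$, $k^\perp=(-k_2,k_1)$ and
\[
e_k^0=\frac{k^\perp}{|k|}\cos(k\cdot x),\qquad e_k^1=\frac{k^\perp}{|k|}\sin(k\cdot x).
\]
The $W^{k,m}$ are independent Brownian motions, and the amplitudes $q_k^m$ are non-zero real numbers. The set $Z_0\subset\Z^2\setminus\{0\}$ is finite and non-empty. Without loss of generality it contains no pair of opposite vectors. Throughout the paper we assume
\begin{equation}\label{range}
\alpha\ge1,\qquad \beta>0,\qquad \frac1\alpha+\frac1\beta\le2 .
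\end{equation}
This covers all $\alpha,\beta\ge1$. It forces $\beta>1/2$, and it allows any such $\beta$ if $\alpha$ is large.

Peng, Huang and Zheng \cite{PHZ} proved exponential mixing, a weak law of large numbers and a central limit theorem for \eqref{mhd} when $\alpha>1$, $\beta>1$ and $\nu=\kappa=1$. They assume that two recursively defined families of wave vectors both exhaust $\Z^2\setminus\{0\}$. The later work \cite{WHZ} on pure jump noise also requires $\alpha,\beta>1$. Neither paper covers the classical MHD equations. We show in Proposition \ref{equiv} that the assumption of \cite{PHZ} is equivalent to the following one.

\begin{hypothesis}\label{hyp}
The vectors $k\pm\ell$, with $k,\ell\in Z_0$, generate the group $\Z^2$.
\end{hypothesis}

\begin{thm}\label{intro}
Assume \eqref{range}.
\begin{enumerate}
\item[(a)] Under Hypothesis \ref{hyp}, for all $\nu,\kappa$ and all amplitudes, \eqref{mhd} has a unique invariant measure. It is exponentially mixing, and the strong law of large numbers and the central limit theorem hold.
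\item[(b)] Hypothesis \ref{hyp} is necessary and sufficient for \eqref{mhd} to have an invariant measure that is both unique and not carried by a proper closed subspace.
\item[(c)] Let $Z_0$ lie on the circle $|k|=K$. Suppose that $Z_0$ has one element, or contains a vector with coprime coordinates, or that $K<65$. Then the invariant measure is unique for all $\nu,\kappa$ and all amplitudes if and only if $K=1$.
\end{enumerate}
\end{thm}

The precise statements are Theorems \ref{mix} and \ref{shell}.

The ergodic theory of degenerately forced fluids goes back to Hairer and Mattingly \cite{HM06,HM08}, and was extended to the Boussinesq system in \cite{FGRT}. This method, which \cite{PHZ} follows, uses moments of the Jacobian of high order. For $\alpha=\beta=1$ the energy method bounds the Jacobian only by $\exp(C\int\|(u,b)\|_{H^1}^2\dif t)$, with a constant $C$ that is not small. For large noise this gives only moments of a small order $p$. We therefore work with $p$-H\"older observables, and cancel the compact Jacobian approximately by a shift of the noise. This needs only that the Malliavin derivative has dense range.

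That scheme is not new. It comes from Kuksin, Nersesyan and Shirikyan \cite{KNS} for bounded noise, and from Lian, Liu and Lu \cite{LLL} and Liu and Lu \cite{LL} for Brownian noise; see also \cite{LinLL}. The closest work is \cite{LL}, which gives an abstract spectral gap criterion in a weaker topology, and where a lattice of pair sums appears for the cubic wave equation. We give a short version of the argument in the energy space, together with the estimates that \eqref{mhd} requires in the range \eqref{range}.

Part (c) needs a different argument. For the Navier--Stokes equations, Hairer and Mattingly \cite[Remark 2.4]{HM06} conjectured that several invariant measures appear at small viscosity when their condition on the forced modes fails. Transitions of this type are known in finite dimensions, for instance for the Lorenz system \cite{CZH} and, by Hairer and Stacy \cite{HS}, for Galerkin truncations of the Navier--Stokes equations. As noted in \cite{HS}, a difficulty for the full equations is to bound a higher norm of the normalized transverse component. For \eqref{mhd} we get this bound from a cone that the nonlinear stochastic flow leaves invariant. A virial inequality then gives the instability, which is a random counterpart of the tearing instability \cite{FKR}. We know of no earlier result of this kind for the untruncated two-dimensional MHD or Navier--Stokes equations with smooth additive noise.

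Section 2 contains the setting and the main theorems. Section 3 gives the analytic estimates, and Section 4 the Lie brackets. In Section 5 we prove that the Malliavin matrix is injective and deduce a smoothing inequality. The main theorems are proved in Sections 6 and 7.

\section{Preliminaries}

\subsection{Mathematical setting}
The torus carries normalized Lebesgue measure. Let $H$ be the space of pairs $U=(u,b)$ of real, mean-zero, divergence-free $L^2$ fields, with norm $\|\cdot\|$. Sobolev spaces are denoted by $H^s$. Put
\[
AU=(\nu(-\Delta)^\alpha u,\ \kappa(-\Delta)^\beta b),\qquad V=D(A^{1/2}),\qquad \|U\|_V=\|A^{1/2}U\| .
\]
Then $\|U\|_V^2\ge\lambda_1\|U\|^2$ with $\lambda_1=\min(\nu,\kappa)$. With $\Pi$ the Leray projection, let
\[
B(U,\tilde U)=\big(\Pi[u\cdot\nabla\tilde u-b\cdot\nabla\tilde b],\ \Pi[u\cdot\nabla\tilde b-b\cdot\nabla\tilde u]\big),\qquad B_s(U,\tilde U)=B(U,\tilde U)+B(\tilde U,U).
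\]
Integration by parts gives
\begin{equation}\label{anti}
\langle B(U,\tilde U),\hat U\rangle=-\langle B(U,\hat U),\tilde U\rangle,\qquad
|\langle B(U,\tilde U),\hat U\rangle|\le C\|\nabla\hat U\|_{L^\infty}\|U\|\,\|\tilde U\| .
\end{equation}
Let $d=2|Z_0|$, and let $Q:\R^d\to H$ send the basis vectors to the vectors $q_k^m(0,e_k^m)$. Write $\cE=\|Q\|_{HS}^2$. Then \eqref{mhd} reads
\begin{equation}\label{abs}
\dif U+(AU+B(U,U))\,\dif t=Q\,\dif W .
\end{equation}
Its Markov semigroup is denoted by $P_t$. Invariant measures are always probability measures.

Write $u=\nabla^\perp\psi$ and $b=\nabla^\perp a$ with mean-zero potentials, where $\nabla^\perp=(-\partial_2,\partial_1)$. In terms of their Fourier coefficients,
\[
U=\sum_{\ell\neq0}(\psi_\ell E_{\ell,0}+a_\ell E_{\ell,1}),\qquad E_{\ell,0}=(\nabla^\perp e^{i\ell\cdot x},0),\quad E_{\ell,1}=(0,\nabla^\perp e^{i\ell\cdot x}).
\]
We extend $B$ and $\langle\cdot,\cdot\rangle$ bilinearly to complex fields. The modes are indexed by the group $\Gamma=\Z^2\times\Z_2$, and the form of $B$ shows that $B(E_g,E_{g'})\in\C E_{g+g'}$. For a subgroup $\Gamma'\subset\Gamma$, let $H(\Gamma')$ consist of the $U\in H$ whose modes all lie in $\Gamma'$. If $Z_0\times\{1\}\subset\Gamma'$, then $H(\Gamma')$ is invariant under \eqref{abs}, because it is invariant under the Galerkin approximations.

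Let $\Gamma_*$ be the subgroup generated by $Z_0\times\{1\}$. Call $Z_0$ \emph{inert} if it lies on a line through the origin or on a circle centred at the origin. In that case $B(U,U)=0$ on $\Ran Q$ by \eqref{vel} below, so $\Ran Q$ is invariant. Define
\[
H_*=\begin{cases}\Ran Q&\text{if $Z_0$ is inert},\\ H(\Gamma_*)&\text{otherwise}.\end{cases}
\]

\subsection{Main theorems}
For $\eta,p>0$ let $\Theta(y)=e^{\eta\|y\|^2}$. For $\Phi:H_*\to\R$ put
\[
|\Phi|_0=\sup_y\frac{|\Phi(y)|}{\Theta(y)},\qquad
[\Phi]=\sup_{y\ne y'}\frac{|\Phi(y)-\Phi(y')|}{\|y-y'\|^p(\Theta(y)+\Theta(y'))},\qquad \|\Phi\|_{\eta,p}=|\Phi|_0+[\Phi].
\]
Let $\cC_{\eta,p}$ be the space where this norm is finite. For $p\le1$ it contains every $C^1$ function with $|\Phi|+\|\nabla\Phi\|\le C\Theta$, and hence the observables of \cite{PHZ}. Set $\eta_*=\lambda_1/(4\cE)$.

\begin{thm}\label{mix}
Assume \eqref{range} and let $Z_0$ be arbitrary. There is exactly one invariant measure $\mu_*$ on $H_*$, and its support spans a dense subspace of $H_*$. We have $H_*=H$ if and only if Hypothesis \ref{hyp} holds.

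For each $\eta\in(0,\eta_*/4]$ there is $p_0>0$ such that the following hold for $p\in(0,p_0]$, $\Phi\in\cC_{\eta,p}$ and $U_0\in H_*$.
\begin{enumerate}
\item[(i)] (Mixing) There are $C,\gamma>0$, independent of $\Phi$ and $t\ge0$, such that
\[
\|P_t\Phi-\mu_*(\Phi)\|_{\eta,p}\le Ce^{-\gamma t}\|\Phi\|_{\eta,p}.
\]
In particular $|\E\Phi(U_t)-\mu_*(\Phi)|\le Ce^{-\gamma t+\eta\|U_0\|^2}\|\Phi\|_{\eta,p}$.
\item[(ii)] (Strong law of large numbers) Almost surely, $T^{-1}\int_0^T\Phi(U_t)\,\dif t\to\mu_*(\Phi)$.
\item[(iii)] (Central limit theorem) The variables $X_T=T^{-1/2}\int_0^T(\Phi(U_t)-\mu_*(\Phi))\,\dif t$ converge in law to a centred normal variable with variance $\lim_{T\to\infty}\E X_T^2\ge0$.
\end{enumerate}
\end{thm}

If $Z_0$ lies on the circle $|k|=K$, then $\mu_*$ is Gaussian. It is the law of the stationary solution of $\dif O=-\kappa K^{2\beta}O\,\dif t+Q\,\dif W$, and the fluid is at rest under it.

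\begin{thm}\label{shell}
Assume \eqref{range} and let $Z_0\subset\{|k|=K\}$.
\begin{enumerate}
\item[(i)] If $K=1$, then $\E\|U_t-O_t\|\le C(1+\|U_0\|^2)e^{-\lambda_1t/2}$ for every $U_0\in H$. Hence $\mu_*$ is the only invariant measure on $H$.
\item[(ii)] Let $k\in Z_0$ and let $\Gamma'\supset\Gamma_*$ be a subgroup of $\Gamma$. Suppose that
\[
\Sigma=\{\ell:(\ell,1)\in\Gamma',\ 0<|\ell|<K\}
\]
is non-empty and contains no vector parallel to $k$, and that
\begin{equation}\label{prandtl}
\kappa\max_{\ell\in\Sigma}|\ell|^{2\beta}<\nu\min\{|\ell|^{2\alpha}:(\ell,0)\in\Gamma',\ \ell\neq0\}.
\end{equation}
Let $\sigma=\max_m|q_k^m|$ and $\sigma'=\max_{\ell\ne k,\,m}|q_\ell^m|$, with $\sigma'=0$ if $Z_0=\{k\}$. There is $C$, independent of the amplitudes, such that \eqref{mhd} has at least two invariant measures on $H$ whenever $\sigma>C(1+\sigma')$.
\item[(iii)] Let $K>1$ and $\nu\ge\kappa K^{2\beta}$. Suppose that $Z_0$ has one element, or contains a vector with coprime coordinates, or that $K<65$. Then there are $k$ and $\Gamma'$ as in (ii).
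\end{enumerate}
\end{thm}

Parts (a) and (b) of Theorem \ref{intro} follow from Theorem \ref{mix}, and part (c) from Theorem \ref{shell}.

\begin{exmp}
The set $\{(1,0),(0,1),(1,1)\}$ satisfies Hypothesis \ref{hyp}. No set $\{k,\ell\}$ does, since its sums and differences generate only $\{mk+n\ell:m+n\text{ even}\}$. So Hypothesis \ref{hyp} is stronger than the Navier--Stokes condition of \cite{HM06}, which $\{(1,0),(1,1)\}$ satisfies.
\end{exmp}

\begin{exmp}
Non-uniqueness also occurs for $\nu=\kappa=1$, the setting of \cite{PHZ}. Take $Z_0=\{(2,0)\}$ and $\Gamma'=\{((2m,n),\,m+n\bmod2):m,n\in\Z\}$. Then $\Sigma=\{(0,\pm1)\}$, and \eqref{prandtl} reads $1<4^\alpha$.
\end{exmp}

\begin{Rem}
We do not classify all sets $Z_0$ that give uniqueness on $H$. In particular we leave open the sets that violate Hypothesis \ref{hyp} and contain vectors of different lengths. We also say nothing outside the range \eqref{range}, although smooth deterministic solutions are global for some such exponents \cite{JZ,TYZ}.
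\end{Rem}

\section{Moment estimates and regularity of the solution map}

\begin{lemma}\label{bil}
For $U,\tilde U\in V$,
\[
\|B(U,\tilde U)\|_{V'}\le C\big(\|U\|_V\|\tilde U\|+\|U\|\,\|\tilde U\|_V\big).
\]
\end{lemma}

\begin{proof}
Each term of $B$ is the divergence of a product. By Young's inequality it is enough to bound each term by $C(\|U\|_V\|\tilde U\|)^\theta(\|U\|\|\tilde U\|_V)^{1-\theta}$ for some $\theta\in[0,1]$. Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C\|f\|\|f\|_{H^1}$ does this for $u\cdot\nabla\tilde u$, and for all four terms if $\beta\ge1$.

Let $\beta<1$. Then \eqref{range} gives $\alpha>1$ and $\alpha+\beta\ge2$. The embeddings $L^{2/(2-\beta)}\subset H^{\beta-1}\subset H^{1-\alpha}$ and $H^{\beta/2}\subset L^{4/(2-\beta)}$ yield
\[
\|b\otimes\tilde b\|_{H^{1-\alpha}}\le C\|b\|_{H^{\beta/2}}\|\tilde b\|_{H^{\beta/2}}\le C\big(\|b\|\|b\|_{H^\beta}\|\tilde b\|\|\tilde b\|_{H^\beta}\big)^{1/2}.
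\]
For the mixed terms we use the standard two-dimensional product estimate
\[
\|fg\|_{H^s}\le C(\|f\|_{L^\infty}+\|f\|_{H^1})\|g\|_{H^s},\qquad 0<s<1 .
\]
Take $s=1-\beta$ and $\theta=1/\alpha$. The last condition in \eqref{range} says that $s\le\beta(1-\theta)$. Agmon's inequality and interpolation therefore give
\[
\|u\otimes\tilde b\|_{H^{1-\beta}}\le C\|u\|^{1-\theta}\|u\|_{H^\alpha}^\theta\,\|\tilde b\|^\theta\|\tilde b\|_{H^\beta}^{1-\theta}.
\]
The product $b\otimes\tilde u$ is treated in the same way.
\end{proof}

By \eqref{anti} and Lemma \ref{bil}, there is $C_0$ such that
\begin{equation}\label{tri}
|\langle B(\xi,U),\xi\rangle|=|\langle B(\xi,\xi),U\rangle|\le\tfrac12\|\xi\|_V^2+C_0\|U\|_V^2\|\xi\|^2 .
\end{equation}

We solve \eqref{abs} path by path. Let $w:[0,T]\to\R^d$ be continuous with $w_0=0$, and let $y\in H$. We look for $U=\bar U+Qw$ with
\begin{equation}\label{path}
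\partial_t\bar U+AU+B(U,U)=0,\qquad\bar U_0=y,\qquad \bar U\in\cX:=L^2(0,T;V)\cap H^1(0,T;V').
\end{equation}
Recall that $\cX\subset C([0,T];H)$. Testing with $\bar U$ and using \eqref{anti} gives
\begin{equation}\label{energy}
\frac{\dif}{\dif t}\|\bar U\|^2+2\|\bar U\|_V^2\le C(|w_t|+|w_t|^2)(1+\|\bar U\|^2).
\end{equation}
With Lemma \ref{bil}, this bounds the Galerkin approximations in $\cX$, and the Aubin--Lions lemma gives a solution. If $U,U'$ are solutions with the same $w$ and initial data $y,y'$, then $\xi=U-U'$ solves $\partial_t\xi+A\xi+B(\xi,U)+B(U',\xi)=0$. By \eqref{tri},
\begin{equation}\label{diff}
\|U_t-U'_t\|\le\|y-y'\|\exp\Big(C_0\int_0^t\|U_s\|_V^2\,\dif s\Big),
\end{equation}
and the same holds with $U'$ in the exponent. In particular the solution is unique.

Let $\cW=\{w\in C([0,1];\R^d):w_0=0\}$, with the supremum norm and the Wiener measure $\Pp$. Put $S(y,w)=U_1$.

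\begin{lemma}\label{reg}
For every $m$, the map $S:H\times\cW\to H^m$ is smooth, and $\bar U\in C^1((0,1];H^m)$. In particular $D_yS(y,w)$ is a compact operator on $H$. Moreover, $S$ maps the product of a bounded subset of $H$ and a compact subset of $\cW$ to a relatively compact subset of $H$.
\end{lemma}

\begin{proof}
We use the parameter trick of Angenent \cite{An}. For $h\in\R^2$ write $f^h(t,x)=f(t,x+th)$. Since $\alpha,\beta\ge1/2$, the operator $h\cdot\nabla$ is bounded from $V$ to $V'$. Hence $f\mapsto f^h$ is a bijection of $\cX$, and $Y=\bar U^h$ is the only zero in $\cX$ of
\[
\mathcal F(Y,y,w,h)=\big(\partial_tY-h\cdot\nabla Y+A(Y+z)+B(Y+z,Y+z),\ Y_0-y\big),\qquad z=(Qw)^h .
\]
The range of $Q$ is a finite-dimensional, translation-invariant space of smooth fields. So Lemma \ref{bil} shows that $\mathcal F$ is smooth with values in $L^2(0,1;V')\times H$. At $Y=\bar U$ and $h=0$, its derivative in $Y$ is
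\[
\xi\mapsto(\partial_t\xi+A\xi+B_s(U,\xi),\ \xi_0).
\]
This is an isomorphism, by the Galerkin method, \eqref{tri} and Lemma \ref{bil}. By the implicit function theorem, $(y,w,h)\mapsto\bar U^h\in\cX$ is smooth near each point $(y,w,0)$.

For each multi-index $\mathbf n$, comparison of Fourier coefficients gives $\partial_h^{\mathbf n}\bar U^h|_{h=0}=t^{|\mathbf n|}\partial_x^{\mathbf n}\bar U$. This function therefore lies in $C([0,1];H)$ and depends smoothly on $(y,w)$. Together with \eqref{path}, this proves the first assertion.

Finally, let $y_n$ be bounded and $w_n\to w$. The solutions $\bar U^{(n)}$ are bounded in $\cX$, so a subsequence converges in $L^2(0,1;H)$. A further subsequence converges in $H$ at some time $t_0\in(0,1)$. The argument above applies on any time interval, so the solution map on $[t_0,1]$ is continuous. Hence $S(y_n,w_n)$ converges along this subsequence.
\end{proof}

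In particular $P_t$ is Feller. We now take $w=W$ and write $\theta_t=e^{-\lambda_1t}$.

\begin{lemma}\label{mom}
For $0<\eta\le\eta_*$ and $t\ge0$,
\[
\E\exp\Big(\eta\|U_t\|^2+\frac\eta2\theta_t\int_0^t\|U_s\|_V^2\,\dif s\Big)\le2\exp(\eta\theta_t\|U_0\|^2).
\]
The measures $T^{-1}\int_0^T\mathrm{Law}(U_t)\,\dif t$, $T\ge1$, are tight, and their limit points as $T\to\infty$ are invariant. Every invariant measure $\mu$ satisfies $\mu(\Theta)\le2$.
\end{lemma}

\begin{proof}
It\^o's formula gives $\dif\|U\|^2+2\|U\|_V^2\dif t=\cE\dif t+2\langle U,Q\dif W\rangle$. Hence
\[
\|U_t\|^2+\int_0^t\theta_{t-s}\|U_s\|_V^2\,\dif s\le\theta_t\|U_0\|^2+\frac{\cE}{\lambda_1}+M_t,\qquad M_r=2\int_0^r\theta_{t-s}\langle U_s,Q\dif W_s\rangle .
\]
Since $\eta\le\eta_*$, we have $\frac{\eta^2}2\langle M\rangle_t\le\frac\eta2\int_0^t\theta_{t-s}\|U_s\|_V^2\dif s$. The first claim follows from $\E\exp(\eta M_t-\frac{\eta^2}2\langle M\rangle_t)\le1$ and $e^{\eta\cE/\lambda_1}<2$.

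The same formula gives $2\E\int_0^T\|U\|_V^2\dif t\le\|U_0\|^2+\cE T$, so the Krylov--Bogoliubov argument gives the second claim. For the third, let $t\to\infty$ and then $L\to\infty$ in $\mu(\Theta\wedge L)\le\mu((2\Theta^{\theta_t})\wedge L)$.
\end{proof}

Until the end of Section 6 we fix
\[
0<\eta\le\eta_*/4,\qquad 0<p\le p_0:=\min\{1,\ \eta\theta_2/(2C_0)\}.
\]
For solutions $U,U'$ that start from $y,y'$ and have the same noise, put
\[
\Delta_t=\|U_t-U'_t\|^p(\Theta(U_t)+\Theta(U_t')).
\]
Apply \eqref{diff} with $U$ in the exponent to the first summand, and with $U'$ to the second. Lemma \ref{mom}, with $2\eta$ in place of $\eta$, then gives
\begin{equation}\label{sync}
(\E\Delta_t^2)^{1/2}\le\sqrt2\,\|y-y'\|^p\big(\Theta(y)^{\theta_t}+\Theta(y')^{\theta_t}\big),\qquad 0\le t\le2 .
\end{equation}
Consequently
\begin{equation}\label{bdd}
|P_t\Phi|_0\le2|\Phi|_0\quad(t\ge0),\qquad [P_t\Phi]\le\sqrt2\,[\Phi]\quad(0\le t\le2).
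\end{equation}

\begin{lemma}\label{acc}
For $R,\delta>0$ there is an integer $m\ge1$ such that $\inf_{\|U_0\|\le R}\Pp(\|U_{2m}\|\le\delta)>0$.
\end{lemma}

\begin{proof}
If $r$ is small and $|W|\le r$ on $[0,2m]$, then \eqref{energy} gives $\|\bar U_{2m}\|^2\le\theta_{2m}R^2+Cr$. This event has positive probability. Take $m$ large and $r$ small.
\end{proof}

\section{Lie bracket computations}

For constant vector fields $e,e'$, the double Lie bracket of the drift with $e$ and $e'$ is $B_s(e,e')$, up to sign. The two brackets below are those of \cite[Section 4]{PHZ}, written in complex form.

\subsection{Velocity and magnetic directions}
Let $\{f,g\}=\nabla^\perp f\cdot\nabla g$ and $k\wedge\ell=k_1\ell_2-k_2\ell_1$. The potentials of $B(U,U)$ are
\[
\Delta^{-1}(\{\psi,\Delta\psi\}-\{a,\Delta a\})\qquad\text{and}\qquad\{\psi,a\}.
\]
Also $\{e^{ik\cdot x},e^{i\ell\cdot x}\}=-(k\wedge\ell)e^{i(k+\ell)\cdot x}$. Polarization gives
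\begin{align}
B_s(E_{k,1},E_{\ell,1})&=(k\wedge\ell)\frac{|\ell|^2-|k|^2}{|k+\ell|^2}\,E_{k+\ell,0},\label{vel}\\
B_s(E_{k,0},E_{\ell,1})&=-(k\wedge\ell)\,E_{k+\ell,1}.\label{mag}
\end{align}
Both expressions are zero if $k+\ell=0$.

\subsection{The generated modes}
Write $\pm Z_0=Z_0\cup(-Z_0)$. A \emph{step} in $\Gamma$ is a move $(k,i)\to(k+\ell,i+1)$ with $\ell\in\pm Z_0$. It is \emph{admissible} if $k\wedge\ell\ne0$ and $|k|\ne|\ell|$. An element of $\Gamma$ is \emph{reachable} if finitely many admissible steps lead to it from $(\pm Z_0)\times\{1\}$. The hypothesis of \cite{PHZ} says that every $(k,i)$ with $k\neq0$ is reachable.

\begin{lemma}\label{reach}
If $Z_0$ is not inert, then every $(k,i)\in\Gamma_*$ with $k\ne0$ is reachable.
\end{lemma}

\begin{proof}
\emph{Going to infinity.} The set $Z_0$ contains two vectors of different lengths. If they are parallel, some third vector is not parallel to them, and its length differs from one of theirs. So there are non-parallel $\ell,\ell'\in\pm Z_0$ with $|\ell|<|\ell'|$ and $\ell\cdot\ell'\ge0$. All steps along the ray $(\ell'+n\ell,1+n)$, $n\ge0$, are admissible.

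\emph{Coming from infinity.} Given $(k,i)\in\Gamma_*$ with $k\ne0$, choose $\ell\in\pm Z_0$ with $k\wedge\ell\ne0$ and $k\cdot\ell\ge0$. For $n\ge1$ we have $|k+n\ell|>|\ell|$, so the step by $-\ell$ from $(k+n\ell,i+n)$ is admissible.

\emph{Joining the two rays.} Let $r=\max_{\ell\in Z_0}|\ell|$. If $|k|>3r$, a step by $\ell$ from $(k,i)$ is admissible unless $k\wedge\ell=0$. In that case choose $\ell'\in Z_0$ not parallel to $\ell$. The three steps by $\ell',\ell,-\ell'$ are admissible and have the same total effect. So it suffices to join any two elements of $\Gamma_*$ far from the origin by steps that stay in $\{|k|>3r\}$.

The projection of $\Gamma_*$ to $\Z^2$ has rank two, so every point of the plane is within some fixed distance $D$ of it. The finitely many elements of $\Gamma_*$ with $|k|\le2D+1$ are each a sum of at most $n_0$ steps, for some $n_0$. Join the projections of the two given elements by a plane curve outside the disc of radius $(n_0+3)r+D+1$. Subdivide it with mesh at most one, replace the intermediate points by elements of $\Gamma_*$ within distance $D$, and join consecutive elements by at most $n_0$ steps.
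\end{proof}

\begin{proposition}\label{equiv}
The following are equivalent: (a) Hypothesis \ref{hyp}; (b) every $(k,i)$ with $k\ne0$ is reachable; (c) $H_*=H$.
\end{proposition}

\begin{proof}
The group generated by the vectors $k\pm\ell$ is $\{k:(k,0)\in\Gamma_*\}$. Hence (a) is equivalent to $\Gamma_*=\Gamma$. It also excludes inert sets. This is clear for a line. On a circle, $k_1+k_2\equiv|k|^2\pmod2$ has constant parity, so every $k\pm\ell$ has even coordinate sum. Thus (a) implies (b) by Lemma \ref{reach}.

If (b) holds, then $Z_0$ is not inert, since an inert set allows no admissible first step. Reachable elements lie in $\Gamma_*$, so (c) follows. If (c) holds, then $H_*$ is infinite-dimensional, so $H(\Gamma_*)=H$ and $\Gamma_*=\Gamma$.
\end{proof}

\section{Spectral properties of $\cM$}

Let $\cH\subset\cW$ be the Cameron--Martin space. For $y\in H_*$ let $\cA:\cH\to H_*$ be the restriction of $D_wS(y,w)$. The Malliavin matrix is $\cM=\cA\cA^*$. The only spectral property we need is that $0$ is not an eigenvalue.

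\subsection{Injectivity}
Let $\cW_*$ be the set of $w\in\cW$ whose quadratic covariations along the dyadic partitions satisfy $[w^i,w^j]_t=\delta_{ij}t$ for all dyadic $t$. It is a Borel set of full measure. The use of quadratic variation below is an idea of Mattingly and Pardoux \cite{MP}.

\begin{proposition}\label{dense}
For $y\in H_*$ and $w\in\cW_*$, the range of $\cA$ is dense in $H_*$. Equivalently, $\cM$ is injective.
\end{proposition}

\begin{proof}
Let $\phi\in H_*$ be orthogonal to the range, and put $L_t=B_s(U_t,\cdot)$. On $[\frac12,1]$ the solution is bounded in $V$. By Lemma \ref{bil} and \eqref{tri}, the backward problem
\[
\partial_t\rho=A\rho+L_t^*\rho,\qquad\rho_1=\phi,
\]
has a solution in $L^2(\frac12,1;V)\cap H^1(\frac12,1;V')$. We have $\cA h=\xi_1$, where $\partial_t\xi+A\xi+L_t\xi=Q\dot h$ and $\xi_0=0$. If $h$ vanishes on $[0,\frac12]$, then
\[
0=\langle\cA h,\phi\rangle=\int_{1/2}^1\langle Q\dot h_t,\rho_t\rangle\,\dif t .
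\]
Let $\cN$ be the space of finite complex combinations $e$ of the modes $E_g$ such that $\langle\rho_t,e\rangle=0$ on $[\frac12,1]$. We have shown that $\cN$ contains the columns $Q_1,\dots,Q_d$ of $Q$. So it contains $E_{\ell,1}$ for $\ell\in\pm Z_0$.

Let $e\in\cN$. Differentiating $\langle\rho_t,e\rangle=0$ gives
\[
f_0(t)+\sum_{j=1}^df_j(t)w_t^j=0,\qquad f_0=\langle\rho,Ae+B_s(\bar U,e)\rangle,\quad f_j=\langle\rho,B_s(Q_j,e)\rangle .
\]
The functions $f_0,\dots,f_d$ are absolutely continuous, by Lemma \ref{reg} and because $\rho\in H^1(\frac12,1;V')$. They therefore have zero quadratic variation. Hence the sum of the squared moduli of the dyadic increments of the left side has the same limit as
\[
\sum_n\Big|\sum_{j=1}^df_j(t_n)(w^j_{t_{n+1}}-w^j_{t_n})\Big|^2 .
\]
Uniform approximation of the $f_j$ by dyadic step functions shows that this limit is $\int_{1/2}^1\sum_j|f_j|^2\dif t$. So $f_1=\dots=f_d=0$, and $B_s(e,E_{\ell,1})\in\cN$ for all $\ell\in\pm Z_0$.

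By \eqref{vel} and \eqref{mag}, $\cN$ contains $E_g$ for every reachable $g$. These modes span $H_*$, by Lemma \ref{reach} or, in the inert case, by definition. Thus $\phi=\rho_1=0$.
\end{proof}

\subsection{A smoothing inequality}
The first lemma is the compensation argument of \cite{KNS,LLL,LL}. A partition of unity lets us use only deterministic shifts of the noise.

\begin{lemma}\label{local}
For each compact $\cK\subset H_*$ and $\eps>0$ there is $C$ such that
\[
|P_1\Phi(y')-P_1\Phi(y)|\le(\eps[\Phi]+C|\Phi|_0)\|y-y'\|^p\qquad\text{for all }y,y'\in\cK,\ \Phi\in\cC_{\eta,p}.
\]
\end{lemma}

\begin{proof}
It suffices to prove this for $y,y'$ in a small ball around an arbitrary $y_0\in H_*$. Indeed, finitely many such balls cover $\cK$, and \eqref{bdd} handles the pairs whose distance is at least a Lebesgue number of the cover.

Fix $\delta\in(0,1)$ and let $\hat w\in\cW_*$. The operator $J=D_yS(y_0,\hat w)$ is compact on $H_*$. Approximate it by an operator of finite rank, and approximate a basis of the range of that operator by elements of $\Ran\cA$. This gives a bounded operator $R:H_*\to\cH$ with $\|J+\cA R\|<\delta$. By Lemma \ref{reg} there is $r\in(0,1)$ such that, on the set $\{\|y-y_0\|<r,\ \|w-\hat w\|_\cW<2r\}$,
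\begin{equation}\label{comp}
S\text{ is bounded}\qquad\text{and}\qquad\|D_yS+D_wS\,R\|<\delta .
\end{equation}

Choose a compact subset of $\cW_*$ of probability at least $1-\delta^2$. Cover it by finitely many open balls $\mathcal B_i$ with centres $\hat w_i$, radii $r_i$ and operators $R_i$ as above. Choose Lipschitz functions $\chi_i\ge0$ that vanish outside $\mathcal B_i$, with $\sum_i\chi_i\le1$ and with equality on the compact set. Put $\chi_0=1-\sum_i\chi_i$, so that $\E\chi_0^2\le\delta^2$.

Let $h_i=R_i(y'-y)$. Take $y,y'$ within $\frac12\min_ir_i$ of $y_0$, and so close to it that $\|h_i\|_\cW\le\|h_i\|_\cH<r_i$ for all $i$. By \eqref{comp} and the mean value theorem,
\begin{equation}\label{close}
\|S(y',w+h_i)-S(y,w)\|\le\delta\|y-y'\|\le1\qquad(w\in\mathcal B_i).
\end{equation}
Let $\Lambda_i=\exp(-\int_0^1\dot h_i\cdot\dif w-\frac12\|h_i\|_\cH^2)$. The Cameron--Martin formula gives
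\begin{align*}
P_1\Phi(y')-P_1\Phi(y)={}&\E\big[\chi_0(w)\big(\Phi(S(y',w))-\Phi(S(y,w))\big)\big]\\
&+\sum_{i\ge1}\E\big[\chi_i(w)\big(\Phi(S(y',w+h_i))-\Phi(S(y,w))\big)\big]\\
&+\sum_{i\ge1}\E\big[\big(\chi_i(w+h_i)\Lambda_i-\chi_i(w)\big)\Phi(S(y',w+h_i))\big].
\end{align*}
Below, $C(y_0)$ does not depend on $\delta$. By \eqref{sync} and the Cauchy--Schwarz inequality, the first line is at most $C(y_0)\delta[\Phi]\|y-y'\|^p$ in modulus.

In the second line, \eqref{close} gives $\Theta(S(y',w+h_i))\le e^{2\eta}\Theta(S(y,w))^2$. By \eqref{close}, Lemma \ref{mom} and $\sum_i\chi_i\le1$, this line is at most $C(y_0)\delta^p[\Phi]\|y-y'\|^p$.

In the third line, the integrand vanishes unless $\|w+h_i-\hat w_i\|_\cW<2r_i$, and there $S$ is bounded. Also $\E|\chi_i(w+h_i)\Lambda_i-\chi_i(w)|\le C\|h_i\|_\cH$. So this line is at most $C(y_0,\delta)|\Phi|_0\|y-y'\|$. It remains to choose $\delta$ small.
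\end{proof}

The next inequality, of Doeblin--Fortet type, replaces the gradient estimate of \cite{PHZ}.

\begin{proposition}\label{DF}
For each $\eps>0$ there is $C_\eps$ such that $[P_2\Phi]\le\eps[\Phi]+C_\eps|\Phi|_0$ for all $\Phi\in\cC_{\eta,p}$.
\end{proposition}

\begin{proof}
Since $\theta_2<1$, \eqref{sync} gives the required bound for the pairs with $\max(\|y\|,\|y'\|)\ge R$, once $R=R(\eps)$ is large.

Let $\|y\|,\|y'\|\le R$, and put $\delta=\eps/4$. Choose a compact $\cW'\subset\cW$ with $\Pp(\cW')\ge1-\delta^2$. By Lemma \ref{reg}, on $\cW'$ the states $U_1,U_1'$ lie in a compact set $\cK\subset H_*$ that does not depend on $y,y'$. Use Lemma \ref{local} on $\cW'$ and \eqref{bdd} on its complement. This gives
\[
|P_2\Phi(y)-P_2\Phi(y')|\le\E|P_1\Phi(U_1)-P_1\Phi(U_1')|\le(\delta[\Phi]+C|\Phi|_0)\,\E\Delta_1+\sqrt2\,\delta[\Phi](\E\Delta_1^2)^{1/2}.
\]
Now apply \eqref{sync}.
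\end{proof}

\section{Proof of Theorem \ref{mix}}

The statement about $H_*=H$ is part of Proposition \ref{equiv}.

\smallskip
(a) \emph{Decay of oscillations.} Let $\|\Phi\|_{\eta,p}\le1$. Iterating Proposition \ref{DF} with $\eps=\frac12$ and using \eqref{bdd}, we find $M$ such that $[P_{2n}\Phi]\le M$ for all $n$. We claim that
\begin{equation}\label{osc}
o_n:=\sup_{\|\Phi\|_{\eta,p}\le1}|P_{2n}\Phi-P_{2n}\Phi(0)|_0\longrightarrow0 .
\end{equation}
For $n\ge1$, Lemma \ref{mom} gives $|P_{2n}\Phi(y)-P_{2n}\Phi(0)|\le4\Theta(y)^{\theta_2}$. This is small compared with $\Theta(y)$ when $\|y\|$ is large. So it suffices to prove uniform convergence on each ball $\|y\|\le R$.

Let $U,U'$ be independent solutions starting from $y$ and $0$. Let $\tau$ be the first $j$ with $\|U_{2j}\|,\|U_{2j}'\|\le\delta$. The Markov property at $\tau$ and Lemma \ref{mom} give
\begin{equation}\label{hit}
|P_{2n}\Phi(y)-P_{2n}\Phi(0)|\le2Me^{\eta\delta^2}(2\delta)^p+C_R\,\Pp(\tau>n)^{1/2}.
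\end{equation}
Fix $R'>0$. At any given time, both solutions lie in the ball of radius $R'$ with probability at least $1-C_R/R'^2$. By Lemma \ref{acc} there are $m$ and $c\in(0,1)$, depending on $R'$ and $\delta$, such that
\[
\Pp(\tau>(j+1)m)\le(1-c)\,\Pp(\tau>jm)+c\,C_R/R'^2 .
\]
Hence $\limsup_n\sup_{\|y\|\le R}\Pp(\tau>n)\le C_R/R'^2$. Let $R'\to\infty$, and then let $\delta\to0$ in \eqref{hit}. This proves \eqref{osc}.

\smallskip
(b) \emph{Spectral gap.} Put $|\Phi|_*=\|\Phi-\Phi(0)\|_{\eta,p}$. If $|\Phi|_*\le1$, Proposition \ref{DF} applied to $P_{2n}\Phi-P_{2n}\Phi(0)$ gives
\[
|P_{2n+2}\Phi|_*\le o_{n+1}+\eps M+C_\eps o_n .
\]
This is at most $\frac12$ if we choose $\eps$ small and then $n$ large. With \eqref{bdd} we get $|P_t\Phi|_*\le Ce^{-\gamma t}|\Phi|_*$ for all $t\ge0$.

By Lemma \ref{mom} there is an invariant measure on $H_*$, and any such measure $\mu$ satisfies
\[
|\mu(\Phi)-P_t\Phi(0)|=|\mu(P_t\Phi-P_t\Phi(0))|\le2|P_t\Phi|_* .
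\]
This proves (i). It also proves uniqueness, since $\cC_{\eta,p}$ contains the bounded Lipschitz functions.

\smallskip
(c) \emph{The support.} Let $y\in\operatorname{supp}\mu_*$. Since $S$ is continuous and Wiener measure has full support, invariance gives $S(y,\cW)\subset\operatorname{supp}\mu_*$. So the closed span of the support contains the range of $D_wS(y,w)$ for every $w$. By Proposition \ref{dense} it equals $H_*$.

\smallskip
(d) \emph{Limit theorems.} We use the usual martingale approximation. Assume $\mu_*(\Phi)=0$. By (i), $\Psi=\int_0^\infty P_t\Phi\,\dif t$ belongs to $\cC_{\eta,p}$, and
\[
M_t=\Psi(U_t)-\Psi(U_0)+\int_0^t\Phi(U_s)\,\dif s
\]
is a martingale. Since $4\eta\le\eta_*$, we have $\sup_t\E\Theta(U_t)^4<\infty$. So the variables $M_{n+1}-M_n$, $\Psi(U_n)$ and $\int_n^{n+1}|\Phi(U_s)|\dif s$ are bounded in $L^4$. The strong law for martingales and the Borel--Cantelli lemma give (ii).

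The same proof works in discrete time. Applied to a countable convergence-determining family of bounded Lipschitz functions, it shows that $n^{-1}\sum_{j<n}\delta_{U_j}\to\mu_*$ weakly, almost surely. The conditional variance of $M_{j+1}-M_j$ is $v(U_j)$, where $v(y)=\E_yM_1^2$. By pathwise continuity and Lemma \ref{mom}, $v$ is continuous and $v\le C\Theta^2$. Since $v(U_j)$ is bounded in $L^2$, truncation gives $n^{-1}\sum_{j<n}v(U_j)\to\mu_*(v)$ in $L^1$. The fourth moment bound gives Lindeberg's condition. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $M_n/\sqrt n$ converges in law to $N(0,\mu_*(v))$. Also $\E M_n^2/n\to\mu_*(v)$. Finally, $\int_0^T\Phi(U_s)\dif s-M_{\lfloor T\rfloor}$ is bounded in $L^2$, which proves (iii). \qed

\section{Proof of Theorem \ref{shell}}

Let $H_K\subset H$ be spanned by the magnetic modes with $|\ell|=K$. For $U\in H$, let $\xi$ be its component orthogonal to $H_K$. By \eqref{vel}, $B(z,z)=0$ for $z\in H_K$. By \eqref{anti}, each Fourier coefficient of $B(U,U)$ is therefore $O(\|U\|\|\xi\|)$.

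We use the energy--Casimir functional, familiar from ideal stability theory \cite{HMRW},
\[
G(U)=K^2\|a\|^2-\|U\|^2=\sum_\ell(K^2-|\ell|^2)|a_\ell|^2-\sum_\ell|\ell|^2|\psi_\ell|^2 .
\]
The nonlinearity conserves both $\|a\|^2$ and $\|U\|^2$. Moreover $G(U)=G(\xi)=G(\bar U)$, so the noise does not act on $G$. Hence, along every path and for every $\lambda\in\R$,
\begin{equation}\label{cone}
\frac{\dif G}{\dif t}+2\lambda G=2\sum_\ell(\kappa|\ell|^{2\beta}-\lambda)(|\ell|^2-K^2)|a_\ell|^2+2\sum_\ell(\nu|\ell|^{2\alpha}-\lambda)|\ell|^2|\psi_\ell|^2 .
\end{equation}

\subsection{Proof of (i)}
This is the analogue of an observation in \cite{HS} for the Navier--Stokes equations. For $K=1$ we have $\frac12\|\xi\|^2\le-G\le\|\xi\|^2$. The right side of \eqref{cone} is non-negative for $\lambda=\lambda_1$, so $\|\xi_t\|\le\sqrt2e^{-\lambda_1t}\|U_0\|$. The process $z=U-\xi-O\in H_K$ satisfies $\|\partial_tz+\kappa z\|\le C\|U\|\|\xi\|$. Duhamel's formula and $\E\|U_t\|\le C(1+\|U_0\|)$ give (i). \qed

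\subsection{An invariant cone}
Assume the hypotheses of (ii). From now on, the constants $c,C,C_1$ do not depend on the amplitudes. Since $\Sigma$ is non-empty, we can fix $U_0\in H(\Gamma')$ with $G(U_0)>0$. For a process $X$ write $\langle X\rangle_T=T^{-1}\int_0^T\E X_t\,\dif t$.

\begin{lemma}\label{proj}
We have $G(U_t)>0$ for all $t$. The process $\zeta=\xi/\sqrt{G(\xi)}$ satisfies $G(\zeta)=1$ and
\[
\Big|\frac{\dif}{\dif t}\log G\Big|\le C(1+\|\zeta\|_V^2),\qquad\limsup_{T\to\infty}\langle\|\zeta\|_V^2\rangle_T\le C_1 .
\]
\end{lemma}

\begin{proof}
Choose $\lambda$ strictly between the two sides of \eqref{prandtl}, with $\lambda<\kappa K^{2\beta}$. In the first sum in \eqref{cone}, both factors are negative for $\ell\in\Sigma$, and both are positive for $|\ell|>K$. In the second sum, all coefficients that occur in $H(\Gamma')$ are positive. Comparing the coefficients for large $\ell$, we obtain
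\[
c\|\xi\|_V^2\le\frac{\dif G}{\dif t}+2\lambda G\le C\|\xi\|_V^2 .
\]
This gives the positivity of $G$ and the first bound. It also gives
\[
c\int_0^T\|\zeta_t\|_V^2\,\dif t\le2\lambda T+\log G(U_T)-\log G(U_0).
\]
Since $\log G(U_T)\le K^2\|U_T\|^2$ and $\sup_T\E\|U_T\|^2<\infty$, we can take $C_1=2\lambda/c$.
\end{proof}

\subsection{A virial inequality}
For $Z\in\C$ let $z(Z)=ZE_{k,1}+\bar ZE_{-k,1}\in H_K$. For a function $F(Z,\xi)$ of $Z$ and finitely many Fourier coefficients of $\xi$, put
\[
\mathcal LF(Z,\xi)=-D_\xi F(Z,\xi)\,B_s(z(Z),\xi).
\]
This is the derivative along the ideal equations linearized at the sheared field $z(Z)$. As in the study of Kolmogorov flow by Meshalkin and Sinai \cite{MS}, these equations split into chains of Fourier modes.

\begin{lemma}\label{virial}
For each $\eps>0$ there are a projection $P$ onto finitely many Fourier modes, none of them in $H_K$, and a real quadratic form $I(Z,\xi)$ in $P\xi$ with coefficients smooth in $Z\ne0$, such that
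\[
\mathcal LI(Z,\xi)\ge G(\xi)-\eps\|\xi\|_V^2\qquad\text{for all }Z\ne0,\ \xi\in V\cap H(\Gamma').
\]
\end{lemma}

\begin{proof}
Write $Z=|Z|e^{i\theta}$. Fix $\ell\in\Sigma$, and put $\ell_n=\ell+nk$ and $s=|Z|(\ell\wedge k)\ne0$. From the coefficients of $\xi$ define
\begin{align*}
a_n&=e^{-in\theta}a_{\ell_n},& j_n&=(|\ell_n|^2-K^2)a_n&&\text{for even }n,\\
\psi_n&=e^{-in\theta}\psi_{\ell_n},&\omega_n&=|\ell_n|^2\psi_n&&\text{for odd }n.
\end{align*}
For even $n\neq0$ we have $|\ell_n|\ge2K-|\ell|>K$, so none of these modes lies in $H_K$. By \eqref{vel} and \eqref{mag},
\[
\mathcal La_n=s(\psi_{n-1}-\psi_{n+1}),\qquad\mathcal L\omega_n=s(j_{n-1}-j_{n+1}).
\]
Let $N\ge2$ be even. In the sums below, $m$ is odd, $n$ is even, and both lie in $(-N,N]$. Define
\[
I_{\ell,N}=\frac1s\operatorname{Re}\sum_{m<n}\omega_m\bar a_n .
\]
The derivatives telescope:
\[
\sum_{m:\,m<n}\mathcal L\omega_m=s(j_{-N}-j_n),\qquad\sum_{n:\,n>m}\mathcal La_n=s(\psi_m-\psi_{N+1}).
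\]
Therefore
\begin{equation}\label{tele}
\mathcal LI_{\ell,N}=\sum_n(K^2-|\ell_n|^2)|a_n|^2+\sum_m|\ell_m|^2|\psi_m|^2+\operatorname{Re}\Big(j_{-N}\sum_n\bar a_n-\bar\psi_{N+1}\sum_m\omega_m\Big).
\end{equation}

Sum this over $\ell\in\Sigma$. The sets $\ell+2\Z k$ are disjoint, because two elements of $\Sigma$ are less than $2K$ apart. So the first sums in \eqref{tele} together contain each positive term of $G(\xi)$ exactly once, and each negative term at most once. Their total is at least $G(\xi)$. The second sums are non-negative.

It remains to bound the boundary terms. The Cauchy--Schwarz inequality and $\alpha\ge1$ give
\[
\sum_n|a_n|\le C\|\xi\|_V,\qquad\sum_m|\omega_m|\le CN^{1/2}\|\xi\|_V,\qquad|\psi_{N+1}|\le CN^{-2}\|\xi\|_V .
\]
Also $\sum_NN^{2\beta-2}|j_{-N}|^2\le C\|\xi\|_V^2$. So the average of $|j_{-N}|$ over the $L$ even integers $N\in(2L,4L]$ is at most $CL^{1/2-\beta}\|\xi\|_V$. Let $I$ be the average of $\sum_{\ell\in\Sigma}I_{\ell,N}$ over these $N$. Then
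\[
\mathcal LI\ge G(\xi)-C(L^{1/2-\beta}+L^{-3/2})\|\xi\|_V^2 .
\]
Since $\beta>1/2$, it suffices to take $L$ large.
\end{proof}

\subsection{Proof of (ii)}
Let $Z_t$ be the coefficient $a_k$ of $U_t$, divided by $\sigma$. Decompose
\[
U=\sigma z(Z)+z'+\xi ,
\]
where $z'\in H_K$ collects the modes other than $\pm k$. Then
\begin{equation}\label{Zeq}
\dif Z=\big(-\kappa K^{2\beta}Z+O(\sigma^{-1}\|U\|\|\xi\|)\big)\dif t-\frac{iq_k^0\,\dif W^{k,0}+q_k^1\,\dif W^{k,1}}{2K\sigma}.
\end{equation}
Under $\mu_*$ we have $\xi=0$ and $\int\|z'\|^2\dif\mu_*\le C\sigma'^2$. Moreover, the real and imaginary parts of $Z$ are centred Gaussian variables, and the larger of their variances is $1/(8\kappa K^{2+2\beta})$. So there is $\chi\in C_c^\infty(\C\setminus\{0\})$, independent of the amplitudes, with $0\le\chi\le1$ and $\int\chi(Z)\,\dif\mu_*\ge\frac12$.

\smallskip
\emph{A bounded test function.} Take $I$ and $P$ from Lemma \ref{virial} with $\eps=1/(8C_1)$. For $\delta>0$ choose a smooth compactly supported function $\varphi:[0,\infty)\to[0,1]$ with $\varphi=1$ on $[0,1/\delta]$ and $|r\varphi'(r)|\le\delta$. This is possible because $\int^\infty\dif r/r$ diverges. Put
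\[
F(Z,\zeta)=\chi(Z)\,\varphi(\|P\zeta\|^2)\,I(Z,\zeta).
\]
On the support of $\chi$ we have $|I|\le C\|P\zeta\|^2$ and, by \eqref{anti}, $|\mathcal L\|P\zeta\|^2|\le C\|\zeta\|^2$. Here $C$ does not depend on $\delta$. Also $1-\varphi(r)\le\delta r$. For $\zeta\in V\cap H(\Gamma')$ with $G(\zeta)=1$, Lemma \ref{virial} therefore gives
\begin{equation}\label{pos}
\mathcal LF(Z,\zeta)\ge\chi(Z)-\eps\|\zeta\|_V^2-C\delta\|\zeta\|^2\ge\chi(Z)-2\eps\|\zeta\|_V^2,
\end{equation}
once $\delta$ is fixed small enough. The function $F$ is smooth and compactly supported in the finitely many variables $(Z,P\zeta)$, and it does not depend on the amplitudes.

\smallskip
\emph{It\^o's formula.} The process $P\zeta$ has no martingale part, and
\[
\frac{\dif}{\dif t}P\zeta=-\sigma PB_s(z(Z),\zeta)-AP\zeta-\frac12\Big(\frac{\dif}{\dif t}\log G\Big)P\zeta-PB_s(z',\zeta)-PB(\xi,\zeta).
\]
Apply It\^o's formula to $F(Z_t,\zeta_t)$. The quantities $Z$, $P\zeta$ and $AP\zeta$ are bounded on the support of $F$, and the diffusion coefficients in \eqref{Zeq} are bounded. By \eqref{anti} and Lemma \ref{proj}, the drift is $\sigma\mathcal LF+\mathcal R$, where
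\[
|\mathcal R|\le C\big(1+\|\zeta\|_V^2+(\|z'\|+\|\xi\|)\|\zeta\|+\sigma^{-1}\|U\|\|\xi\|\big).
\]
The stochastic integral has a bounded integrand, and $F$ is bounded. Hence
\begin{equation}\label{zero}
\sigma\langle\mathcal LF\rangle_T+\langle\mathcal R\rangle_T\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}

\smallskip
\emph{Conclusion.} Suppose that $\mu_*$ is the only invariant measure on $H$. By Lemma \ref{mom}, the averaged laws of $U$ converge weakly to $\mu_*$, and $\|U\|^2$ is uniformly integrable under them. So
\[
\lim_T\langle\chi(Z)\rangle_T\ge\tfrac12,\qquad\lim_T\langle\|\xi\|^2\rangle_T=0,\qquad\lim_T\langle\|z'\|^2\rangle_T\le C\sigma'^2 .
\]
By \eqref{pos} and Lemma \ref{proj},
\[
\liminf_T\langle\mathcal LF\rangle_T\ge\tfrac12-2\eps C_1=\tfrac14 .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{proj}, $\limsup_T\langle|\mathcal R|\rangle_T\le C(1+\sigma')$. Thus \eqref{zero} gives $\sigma\le4C(1+\sigma')$. For larger $\sigma$ there must be a second invariant measure. \qed

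\subsection{Proof of (iii)}
Since $\nu\ge\kappa K^{2\beta}$, condition \eqref{prandtl} holds automatically. We take $\Gamma'=\mathbb L\times\Z_2$. It suffices to find a lattice $\mathbb L$, with $Z_0\subset\mathbb L\subset\Z^2$, that contains a non-zero vector shorter than $K$ and in which some $k\in Z_0$ is primitive. If some $k\in Z_0$ has coprime coordinates, take $\mathbb L=\Z^2$.

Otherwise identify $\Z^2$ with $\Z[i]$. Let $g$ be a greatest common divisor of $Z_0$ in $\Z[i]$, and put $Z'=g^{-1}Z_0$. All elements of $Z'$ have the same norm $n=K^2/|g|^2$.

Suppose $n=1$, which includes the case $|Z_0|=1$. Then $Z_0\subset\{\pm k,\pm ik\}$ for any $k\in Z_0$. Let $m>1$ be the greatest common divisor of the coordinates of $k$, and take $\mathbb L=\Z k+\Z(ik/m)$.

Suppose $n>1$ and $K<65$. Take $\mathbb L=g\Z[i]$, and note that $|g|<K$. We need an element of $Z'$ that is divisible by no rational prime. If a rational prime $q$ divides an element of $Z'$, then $q^2$ divides $n$. If $q=2$ or $q\equiv3\pmod4$, the only Gaussian prime above $q$ then divides every element of $Z'$, which is impossible. So $q\equiv1\pmod4$. Since $n<5^2\cdot13^2$, there is at most one such $q$. If there is one, choose an element of $Z'$ that is not divisible by $q$. It exists because $Z'$ has no common factor. \qed

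\end{document}
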